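\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\SL}{SL}

\title[The Dehn functions of $\Aut(F_n)$ and $\Out(F_n)$]{An elementary proof that $\Aut(F_n)$ and $\Out(F_n)$ have exponential Dehn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the Dehn functions of $\Aut(F_n)$ and $\Out(F_n)$ are exponential for $n\ge3$. For the lower bound we map the group to the plane so that relators enclose bounded area, while a word of linear length encloses a parallelogram of exponential area. For the upper bound we fold one graph in two ways and fill in the resulting grid.
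\end{abstract}

\maketitle

\section{Introduction}

Given a finite presentation of a group and a word $w$ representing the identity, $\Area(w)$ is the least $m$ such that $w$ is freely equal to a product of $m$ conjugates of relators and their inverses. The \emph{Dehn function} $\delta(L)$ is the largest area of such a word of length at most $L$. Write $f\preceq g$ if $f(L)\le Cg(CL+C)+CL+C$ for some constant $C$. Up to the resulting equivalence, $\delta$ does not depend on the presentation \cite{B}. It is \emph{exponential} if it is equivalent to $2^L$.

\begin{theorem}
For $n\ge3$, the groups $\Aut(F_n)$ and $\Out(F_n)$ are finitely presented and their Dehn functions are exponential.
\end{theorem}

\subsection*{Previous work}
The theorem is known. The simplest proof I know of is the one assembled by Bridson and Vogtmann in \cite{BV2}. It has four parts.
\begin{enumerate}
\item Epstein and Thurston proved an exponential lower bound for $\SL_3(\Z)$, using the geometry of its symmetric space \cite[Chapter~10]{E}.
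\item Bridson and Vogtmann deduced the lower bound for $n=3$ \cite{BV1}.
\item Handel and Mosher reduced the lower bound for $n\ge4$ to the case $n=3$ by constructing Lipschitz retractions \cite{HM}. The note \cite{BV2} shortens this step, using maps between the spines of Outer space \cite{CV} and Auter space.
\item Hatcher and Vogtmann proved the upper bound, using surgery on sphere systems in a $3$-manifold \cite{HV}.
\end{enumerate}

\subsection*{What is new}
The proof below uses none of these results, and it treats both groups and all $n\ge3$ at once. Section~\ref{lower} replaces (1)--(3) by a bound on a $3\times3$ determinant. Section~\ref{upper} replaces (4) by a grid of folds, which also proves finite presentability. To my knowledge, the map to the plane in Section~\ref{lower} and the filling in Section~\ref{upper} are new. Apart from basic facts about graphs, the only input is Nielsen's generating set for $\Aut(F_n)$.

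Several ideas are borrowed. The test words are those of \cite{BV1,BV2}. Passing to the cover associated with a free factor is the idea behind the maps in \cite{HM,BV2}. Signed area is the classical tool for bounding Dehn functions from below, for example for lattices in Sol. Folds are due to Stallings \cite{S}. Skora used folding to contract Outer space, and Carette used it to obtain finite presentations of automorphism groups. See Wade \cite{W} for the latter attribution and for the method of reading automorphisms from a folding sequence.

\subsection*{Conventions}
Let $F$ be free on $a_1,\dots,a_n$, with $n\ge3$, and let $\Gamma$ be $\Aut(F)$ or $\Out(F)$. Automorphisms are composed as functions. A \emph{Nielsen automorphism} sends one $a_i$ to $a_i^{-1}$, $a_ia_j^{\pm1}$ or $a_j^{\pm1}a_i$, where $j\ne i$, and fixes the other generators. These automorphisms form a finite set $S$, closed under inversion, which generates $\Aut(F)$ \cite{N}.

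Distances in $\Gamma$ are measured in the Cayley graph, whose edges join $\varphi$ to $\varphi s$ for $s\in S$. Passing from $\varphi$ to $\varphi s$ performs the corresponding \emph{Nielsen move} on the basis $(\varphi(a_1),\dots,\varphi(a_n))$: it inverts one entry or multiplies one entry by another or its inverse. A Nielsen move on a tuple of words at most doubles the length of the longest word.

Both halves of the proof use the following standard fact. Crossings of an edge are counted in both directions.

\begin{quote}
(T) Let $Y$ be a connected based graph whose fundamental group has finite rank $r$. The $r$ edges outside a maximal tree give a basis of $\pi_1(Y)$, each member of which is a loop crossing every edge at most twice. A based loop is written in this basis by listing its crossings of those $r$ edges. In the corresponding basis of $H_1(Y)$, the coordinates of a closed path are its signed numbers of crossings of those edges.
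\end{quote}

\section{The lower bound}\label{lower}

\subsection*{A map to the plane}
Write $a,b,c$ for $a_1,a_2,a_3$ and let $B=\langle a,b,c\rangle$. Let $[h]\in\Z^n$ be the abelianization of $h\in F$. We identify the abelianization of $B$ with $\Z^3\subset\Z^n$.

For $\varphi\in\Aut(F)$, let $Y_\varphi$ be the graph whose vertices are the cosets $Bg$, with an edge labelled $\varphi(a_i)$ from $Bg$ to $Bg\varphi(a_i)$ for each coset and each $i$. This is the cover, corresponding to $B$, of a wedge of circles labelled by the basis $\varphi(a_1),\dots,\varphi(a_n)$. Hence $H_1(Y_\varphi)=\Z^3$, and a closed path whose labels multiply to $h$ has class $[h]$.

Embedded cycles generate $H_1(Y_\varphi)$, so we can choose an embedded cycle whose class
\[
v(\varphi)=(x,y,z)\in\Z^3\quad\text{has}\quad z\ne0.
\]
Replacing every $\varphi(a_i)$ by $h^{-1}\varphi(a_i)h$ gives an isomorphic graph, via $Bg\mapsto Bgh$, and this isomorphism preserves the classes of closed paths. We may therefore choose $v(\varphi)$ to depend only on the outer class of $\varphi$. Define
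\[
P\colon\Gamma\to\R^2,\qquad P(\varphi)=(x/z,\;y/z).
\]

\begin{lemma}\label{triangle}
If $\psi,\chi\in\Gamma$ are within distance $d$ of $\varphi$, then the triangle with vertices $P(\varphi)$, $P(\psi)$, $P(\chi)$ has area at most $3K^3$, where $K=n2^d$.
\end{lemma}

\begin{proof}
Choose representatives in $\Aut(F)$ such that $\psi$ and $\chi$ are within distance $d$ of $\varphi$. Then $\psi(a_1),\dots,\psi(a_n)$ are words in the $\varphi(a_j)$ of total length at most $K$. Take an embedded cycle of class $v(\psi)$ in $Y_\psi$. Replace each of its edges by the path in $Y_\varphi$ that has the same endpoints and spells the corresponding word.

The result is a closed path of class $v(\psi)$ that crosses each edge $e$ of $Y_\varphi$ at most $K$ times. Indeed, for each of the at most $K$ letter positions in our words, at most one edge of $Y_\psi$ has a replacement path that crosses $e$ at that position. The embedded cycle uses that edge at most once.

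Fix a maximal tree in $Y_\varphi$. By (T), the coordinates of $v(\psi)$ in the resulting basis of $\Z^3$ have absolute value at most $K$. The same holds for $v(\chi)$ and $v(\varphi)$. A change of basis of $\Z^3$ has determinant $\pm1$, so
\[
|\det(v(\varphi),v(\psi),v(\chi))|\le 6K^3 .
\]
Now divide each of the three vectors by its last coordinate. These coordinates are nonzero integers, so the absolute value of the determinant does not increase. It becomes twice the area of the triangle.
\end{proof}

For a loop $\ell$ in the Cayley graph with vertices $\varphi_0,\dots,\varphi_m=\varphi_0$, let
\[
A(\ell)=\frac12\sum_{t=1}^m\det\bigl(P(\varphi_{t-1}),P(\varphi_t)\bigr)
\]
be the signed area of its image polygon. Fix any finite presentation of $\Gamma$ on the generators $S$ (Section~\ref{upper} provides one), with relators of length at most $d$. If $\ell$ spells a relator, starting at any vertex, then $A(\ell)$ is the sum of the signed areas of the triangles $P(\varphi_0)P(\varphi_{t-1})P(\varphi_t)$. So $|A(\ell)|\le C:=3dK^3$ by Lemma~\ref{triangle}. Since $A$ is a sum over edges in which opposite traversals cancel, every word $w$ representing $1$, regarded as a loop at $1$, satisfies
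\begin{equation}\label{stokes}
|A(w)|\le C\cdot\Area(w).
\end{equation}

\subsection*{A large parallelogram}
Define three automorphisms, each fixing the generators not shown:
\[
\theta\colon a\mapsto a^2b,\ b\mapsto ab;\qquad
\lambda\colon c\mapsto ac;\qquad
\rho\colon c\mapsto cb .
\]
Write $\theta$ as the product $(b\mapsto ab)\circ(a\mapsto ab)$ of two elements of $S$. Let $k\ge1$ and put $u=\theta^k(a)\in\langle a,b\rangle$. The automorphism $\theta^k\lambda\theta^{-k}$ sends $c$ to $uc$ and fixes the other generators, so it commutes with $\rho$. Thus
\[
w_k=(\theta^k\lambda\theta^{-k})\,\rho\,(\theta^k\lambda^{-1}\theta^{-k})\,\rho^{-1}
\]
is a word of length $8k+4$ representing $1$. As $\varphi$ runs through its prefixes, $\varphi(a)$ and $\varphi(b)$ stay in $\langle a,b\rangle$. The element $\varphi(c)$ changes only at the four letters $\lambda^{\pm1},\rho^{\pm1}$, and its successive values are
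\[
c,\quad uc,\quad ucb,\quad cb,\quad c .
\]

For each such $\varphi$, the edges of $Y_\varphi$ labelled $\varphi(a),\varphi(b),\varphi(c)$ at the vertex $B$ are loops. Since $Y_\varphi$ has rank $3$, they are its only embedded cycles. Only the third has $z\ne0$, so $v(\varphi)=\pm[\varphi(c)]$.

It follows that $P$ sends $w_k$ once around the parallelogram spanned by $[u]$ and $[b]$, viewed as vectors in $\Z^2$. Its area is the first coordinate of
\[
[u]=\begin{pmatrix}2&1\\1&1\end{pmatrix}^{k}\begin{pmatrix}1\\0\end{pmatrix},
\]
which is at least $2^k$. By \eqref{stokes},
\begin{equation}\label{lb}
\delta(8k+4)\ge 2^k/C .
\end{equation}

\section{The upper bound}\label{upper}

\subsection*{Folds}
A \emph{labelled graph} is a finite connected based graph $G$ whose oriented edges are labelled by letters $a_i^{\pm1}$, with opposite orientations having inverse labels, such that reading labels is an isomorphism $\pi_1(G)\to F$.

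A \emph{fold} identifies two oriented edges $e,e'$ that have the same initial vertex and the same label, and also identifies their terminal vertices. We allow the trivial fold $e=e'$. A fold is surjective on $\pi_1$: a loop in the quotient lifts once we bridge any gaps by the path $\bar e e'$ or its reverse, whose image is null-homotopic. Hence the quotient is again a labelled graph.

Say that $G$ \emph{carries} $\varphi\in\Aut(F)$ if each $\varphi(a_i)$ is represented by a based loop crossing every edge at most twice. By (T), every labelled graph carries some automorphism.

\begin{lemma}\label{fold}
There is a constant $D=D(n)\ge1$ with the following property. If $G\to G'$ is a fold, $G$ carries $\varphi$ and $G'$ carries $\varphi'$, then $\varphi$ and $\varphi'$ are at distance at most $D$.
\end{lemma}

\begin{proof}
Each $\varphi(a_i)$ and each $\varphi'(a_i)$ is represented by a based loop in $G'$ crossing every edge at most four times. Let $\psi(a_1),\dots,\psi(a_n)$ be the basis given by a maximal tree in $G'$. By (T), both $\psi^{-1}\varphi$ and $\psi^{-1}\varphi'$ send every $a_i$ to a word of length at most $4n$. So $\varphi^{-1}\varphi'$ lies in a finite set that depends only on $n$.
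\end{proof}

Let $w=s_1\cdots s_L$ represent $1$ in $\Gamma$. Put $\varphi_t=(s_{t+1}\cdots s_L)^{-1}\in\Aut(F)$, so that $\varphi_t=\varphi_{t-1}s_t$ and $\varphi_L=1$. The images of $\varphi_0,\dots,\varphi_L$ in $\Gamma$ are the vertices of the loop $w$. The automorphism $\varphi_0$ is conjugation by some reduced word $g$, which is empty if $\Gamma=\Aut(F)$. For some $i$ the word $ga_ig^{-1}$ is reduced as written, so $2|g|+1\le2^L$.

Start from the $n$ words $ga_ig^{-1}$ and perform the Nielsen moves $s_1,\dots,s_L$ \emph{without cancelling}. After $t$ moves we have nonempty words of length at most $2^{L+t}$ representing $\varphi_t(a_1),\dots,\varphi_t(a_n)$. Let $G_t$ be the wedge of $n$ subdivided circles, called petals, that spell these words. The labelled graph $G=G_L$ has at most $M=n4^L$ edges. We fold it in two ways.

\subsection*{First sequence: undo the moves}
If the $t$-th move attaches a copy of the $j$-th word or its inverse to the $i$-th word, fold that copy onto the $j$-th petal, one edge at a time, starting at the base vertex. This turns $G_t$ into $G_{t-1}$. If the move is an inversion, then $G_t=G_{t-1}$ and we use one trivial fold. On reaching $G_0$, fold the $2n$ copies of $g$ together. This gives a graph $G_{-1}$ consisting of an arc that spells $g$, with one-edge loops $a_1,\dots,a_n$ at its far end.

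For $0\le t\le L$, each petal of $G_t$ maps to a loop in $G_{t-1}$ crossing every edge at most twice. The same is then true in every intermediate graph. So all the graphs from $G_t$ to $G_{t-1}$ carry $\varphi_t$. A nontrivial fold reduces the number of edges, so this sequence consists of $p\le M+L\le 2M$ folds.

\subsection*{Second sequence: cancel}
Since $\varphi_L=1$, the petals of $G$ are based loops that represent $a_1,\dots,a_n$ and together cross each edge at most once. If one of these loops has consecutive edges $e,f$ with inverse labels, fold $\bar e$ with $f$ and omit both edges from the loop. The new loops still represent $a_1,\dots,a_n$ and together cross each edge at most once. Repeat until the loops are single edges labelled $a_1,\dots,a_n$. This takes $q\le M$ folds, and every graph along the way carries the identity.

\subsection*{The grid}
Record each fold in either sequence by a pair of oriented edges of $G$ whose images it identifies. For $0\le i\le p$ and $0\le j\le q$, let $H_{i,j}$ be the quotient graph of $G$ that identifies the first $i$ pairs of the first sequence and the first $j$ pairs of the second. Edges with a common initial vertex still have one in any further quotient. So all four maps in each square
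\[
\begin{matrix}
H_{i,j}&\longrightarrow&H_{i+1,j}\\
\big\downarrow&&\big\downarrow\\
H_{i,j+1}&\longrightarrow&H_{i+1,j+1}
\end{matrix}
\]
are folds, possibly trivial. In particular, every $H_{i,j}$ is a labelled graph.

Assign to each grid point $(i,j)$ the image in $\Gamma$ of an automorphism carried by $H_{i,j}$. On the boundary of the grid, make the following choices.
\begin{itemize}
\item The side $j=0$ is the first sequence. Assign $\varphi_L,\dots,\varphi_0$ in order, with repetitions.
\item The side $i=0$ is the second sequence. Assign $1$.
\item On the side $j=q$, each graph has one-edge loops $a_1,\dots,a_n$ at its base vertex. Assign $1$.
\item On the side $i=p$, each graph is a quotient of $G_{-1}$, so it has one-edge loops $a_1,\dots,a_n$ at the image of the far end of the arc. Joining the base vertex to that vertex by a shortest path shows that the graph carries an inner automorphism, which is the identity if $g$ is empty. For either choice of $\Gamma$ we can therefore assign $1$.
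\end{itemize}
These choices agree at the corners, which all receive $1\in\Gamma$.

By Lemma~\ref{fold}, we can join the elements at adjacent grid points by paths of length at most $D$ in the Cayley graph. On the boundary we use the edges of $w$ and constant paths. The boundary of the grid then spells $w$, and each of its $pq$ squares spells a word of length at most $4D$ representing $1$. Hence $w$ is freely equal to a product of at most $pq\le2M^2$ conjugates of such words.

The finitely many words of length at most $4D$ that represent $1$ are therefore a set of defining relators for $\Gamma$, and for this presentation
\begin{equation}\label{ub}
\delta(L)\le 2n^2\,16^L .
\end{equation}
Inequalities \eqref{lb} and \eqref{ub} prove the theorem. \qed

\begin{remark}
Section~\ref{lower} also reproves the Epstein--Thurston lower bound for $\SL_3(\Z)$. For a matrix $X\in\SL_3(\Z)$, let $v(X)$ be any column of $X$ with nonzero last entry. If $X'$ is at bounded distance from $X$, then $X^{-1}v(X')$ is bounded, because it is a column of $X^{-1}X'$. This gives the determinant bound of Lemma~\ref{triangle}. The rest of the argument applies unchanged to the images of the words $w_k$.
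\end{remark}

\end{document}
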